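\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{problem}[equation]{Problem}
\newtheorem{rem}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mmf}{\mathit{mmf}}
\newcommand{\wko}{\mathit{wko}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{The $w_n$-periodic homotopy of finite motivic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$, we completely calculate the $w_n$-periodic homotopy groups of a family of finite $\C$-motivic spectra. The calculation rests on a change-of-rings theorem for exotic periodicity in the cohomology of the moduli stack of formal groups. As a consequence, we determine the size of the $w_1$-periodic part of the $\C$-motivic stable stems and of the classical Adams--Novikov $E_2$-page. Up to a polynomial factor, it is the binary partition function. In particular, no analogue of the image of $J$ spectrum of polynomial size detects all of $w_1$-periodic homotopy.
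\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Everything in this manuscript is completed at the prime $2$, and all motivic spectra are cellular. Theorem~\ref{thm:X} lists all of the $w_1$-periodic homotopy of a finite $\C$-motivic spectrum. Theorem~\ref{thm:sphere} uses this list to measure the $w_1$-periodic homotopy of the sphere. Theorem~\ref{thm:heights} extends the calculation to every $w_n$.

\subsection{Exotic periodicity}

In addition to the $v_n$, the $\C$-motivic stable category has periodicities $w_0=\eta, w_1, w_2,\ldots$ \cite{And,Ghe,Kra}. They also act on the cohomology of the moduli stack of formal groups, which is both the Adams--Novikov $E_2$-page and the homotopy of $S/\tau$. See \cite{Mor26a} for a survey.

Andrews and Miller computed the $w_0$-periodic homotopy of the sphere \cite{AM17}. It has rank at most one in each degree. At the next height, Andrews constructed several $w_1$-periodic families \cite{And}. Isaksen, Kong, Li, Ruan, and Zhu found more by dividing his elements by $\eta$ \cite{IKLRZ}. They observed further elements that fit no evident pattern, asked for more calculations, and asked whether $w_1$-periodic homotopy has an image of $J$ spectrum. To our knowledge, for $n\geq 1$ there has been no finite spectrum whose $w_n$-periodic homotopy is non-zero and completely known.

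\subsection{Motivation from motivic modular forms}

A standard test case for $v_1$-periodicity is the classical spectrum $S/2\wedge S/\eta$, whose $\mathit{ko}$-homology is $\F_2[v_1]$. The corresponding test case for $w_1$-periodicity is the $64$-cell complex
\[
X = S/(\tau,2,v_1,v_2)\wedge S/\eta\wedge S/\nu,
\]
whose $\mmf$-homology is $\F_2[w_1]$. The first factor is the $S/\tau$-module associated to the comodule $BP_*/(2,v_1,v_2)$. The homotopy of $X$ is much larger than its $\mmf$-homology suggests.

\begin{thm}[see Theorem~\ref{thm:finite} and Example~\ref{ex:X}]
\label{thm:X}
The spectrum $X$ has a $w_1$-self-map $\theta$, and there is an isomorphism of bigraded vector spaces
\[
\theta^{-1}\pi_{*,*}X\cong
\F_2[w_1^{\pm1},h_{2,1},h_{3,1},h_{4,1},\ldots]\otimes
\frac{\F_2[v_3,v_4]}{v_3^4,\,v_4^4}\otimes
\Lambda(v_5^2,v_6^2,v_7^2,\ldots).
\]
The map $\pi_{*,*}X\to\theta^{-1}\pi_{*,*}X$ is an isomorphism in stem $s$ and Adams--Novikov filtration $f$ whenever $s<7f-16$.
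\end{thm}

Here $\Lambda$ denotes an exterior algebra. Table~\ref{tab:X} gives the degrees.

\begin{table}[ht]
\caption{Generators for the $w_1$-periodic homotopy of $X$}
\label{tab:X}
\begin{tabular}{lllll}
\toprule
generator & stem $s$ & weight & filtration $f$ & $s-5f$\\
\midrule
$w_1$ & $5$ & $3$ & $1$ & $0$\\
$h_{k,1}$, $k\geq2$ & $2^{k+2}-5$ & $2^{k+1}-2$ & $1$ & $2^{k+2}-10$\\
$v_3$ & $14$ & $7$ & $0$ & $14$\\
$v_4$ & $30$ & $15$ & $0$ & $30$\\
$v_k^2$, $k\geq5$ & $2^{k+2}-4$ & $2^{k+1}-2$ & $0$ & $2^{k+2}-4$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{The $w_1$-periodic homotopy of the sphere}

A $w_1$-periodic family travels along a line $s=5f+d$ in the Adams--Novikov chart. So we measure $w_1$-periodic homotopy by fixing $d$ and taking $f$ large. Let $b(d)$ be the number of partitions of $d$ into powers of $2$. Mahler showed that $\log_2 b(d)\sim\frac12(\log_2d)^2$ \cite{Mah40}, so $b(d)$ grows faster than any polynomial.

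\begin{thm}[see Section~\ref{subsctn:sphere}]
\label{thm:sphere}
Let $r(f,d)$ be the minimal number of generators of the $\C$-motivic stable stem $\pi_{5f+d,\,3f+d/2}$. There is a constant $C$ such that, for all even $d\geq C$ and all $f\geq Cd$:
\begin{enumerate}
\item $r(f,d)\leq d^{C}\,b(d)$.
\item $r(f',d')\geq d^{-C}\,b(d)$ for some $f'$ and $d'$ with $|f'-f|\leq C$ and $|d'-d|\leq C$.
\end{enumerate}
The same statements hold for the classical Adams--Novikov $E_2$-page in stem $5f+d$ and filtration $f$.
\end{thm}

Classical $v_1$-periodic homotopy has bounded rank and is captured by the fiber of a map between connective $K$-theory spectra. There is a similar description of $\eta$-periodic homotopy \cite{BH}. Nothing of this kind is possible for $w_1$.

\begin{cor}[see Section~\ref{subsctn:wj}]
\label{cor:wj}
Let $J$ be a $\C$-motivic spectrum such that the number of generators of $\pi_{s,w}J$ is bounded by a polynomial in $|s|+|w|$. For every map $S\to J$, the image of
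\[
\theta^{-1}\pi_{*,*}X\to\theta^{-1}\pi_{*,*}(J\wedge X)
\]
has dimension bounded by a polynomial in $d=s-5f$. In particular, this map is not injective, and $S\to J$ is not a $w_1$-periodic equivalence.
\end{cor}

The hypothesis holds throughout the thick subcategory generated by $\mmf$ and by the spectrum $\wko$ that is proposed in \cite{IKLRZ} as a starting point. So the question about an image of $J$ spectrum has a negative answer if that spectrum is to be small and to detect all $w_1$-periodic homotopy. Remark~\ref{rem:wko} discusses a weaker reading of the question.

\subsection{Higher heights}

Fix $n\geq0$, and put $m=n+1$ and $q=2^m$. Consider the Hopf algebroid
\[
A=BP_*/(2,v_1,\ldots,v_m),\qquad
\Gamma=BP_*BP/(2,v_1,\ldots,v_m,t_1,\ldots,t_n).
\]
Its cohomology is the Adams--Novikov $E_2$-page of Ravenel's spectrum $T(n)$ with coefficients in $A$. It contains the class $w_n=h_{m,0}$, where $h_{i,j}$ stands for $[t_i^{2^j}]$. Define
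\begin{align*}
L_n&=\F_2[w_n^{\pm1}]\otimes\F_2[h_{i,0}\mid m<i<2m]\otimes\F_2[h_{i,j}\mid i\geq m,\ 0<j<m],\\
V_n&=\F_2[v_{m+1},\ldots,v_{2m},\,v_{2m+1}^2,v_{2m+2}^2,\ldots]/(v_k^q\mid k>m).
\end{align*}

\begin{thm}[see Theorems~\ref{thm:change}, \ref{thm:ring}, \ref{thm:finite}, and \ref{thm:lower}]
\label{thm:heights}
For all $n\geq0$:
\begin{enumerate}
\item for every $\Gamma$-comodule $M$, the groups $w_n^{-1}\Ext_\Gamma(A,M)$ are the homology of $M\otimes L_n$ with respect to an explicit sum of Margolis operations.
\item $w_n^{-1}\Ext_\Gamma(A,A)$ is isomorphic to $V_n\otimes L_n$ as a ring.
\item there are finite spectra with $w_n$-self-maps whose periodic homotopy is a non-zero finite sum of shifted copies of
\[
V_n\otimes\F_2[w_n^{\pm1}]\otimes\F_2[h_{i,j}\mid i\geq m,\ 0<j<m].
\]
\item if $Y$ is any finite spectrum with $K(w_n)_{*,*}Y\neq0$, then the homotopy of $Y$ in a strip of width $d$ parallel to $w_n$ has size at least $b(d)^n$, up to a polynomial factor.
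\end{enumerate}
\end{thm}

Part (1) plays the role for $w_n$ that the Morava change-of-rings theorem plays for $v_n$. Beware that the spectra in part (3) are $S/\tau$-modules. For the sphere we determine the growth of the groups, but not the groups themselves.

\subsection{Relationship to earlier work}

When $n=0$, part (2) of Theorem~\ref{thm:heights} is the theorem of Andrews and Miller \cite{AM17} modulo $(2,v_1)$. Our relations $w_nv_k^q=0$ generalize the differentials that Guillou and Isaksen conjectured \cite{GI15} and that Andrews and Miller proved.

If every $v_k$ is set to zero, then $w_n$-periodicity becomes $v_n$-periodicity in the cohomology of the Steenrod algebra, with degrees doubled. In that setting, the polynomial factor of Theorem~\ref{thm:X} is the calculation of Davis and Mahowald \cite{DM88} for $S/2\wedge S/\eta$, which has an odd-primary predecessor in \cite{Mil78}. The ring $L_n$ corresponds to the localized Adams $E_2$-page of $y(n)$ studied by Mahowald, Ravenel, and Shick \cite{MRS}. Those calculations describe the bottom line of a localized algebraic Novikov spectral sequence. We determine its entire abutment.

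Krause proved general existence theorems for exotic self-maps \cite{Kra}, and Morris has constructed a $w_1$-self-map of periodicity one \cite{Mor26b}. The self-maps that we need come directly from our calculation.

\subsection{Frobenius kernels}

Our main tool is reduction modulo the $q$th powers of all $t_k$ and all $v_k$. In this quotient, every $t_k$ is primitive and every $v_k$ is invariant, so the cohomology is evident. We show that the reduction is injective on cohomology after inverting $w_n$, and we account exactly for the new classes. Killing $t_k^q$ adjoins one polynomial generator $h_{k+m,0}$. Killing $v_k^q$ produces a free module on $1$ and $v_{k+m}$.

The idea of restricting to a normal infinitesimal subgroup and using the conjugation action is familiar from Palmieri's work on the Steenrod algebra \cite{Pal99}. The use of Steinberg modules to build finite complexes goes back to Mitchell \cite{Mit85}.

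\subsection{Future directions}

\begin{problem}
Compute the $v_2$-Bockstein spectral sequence that begins with Theorem~\ref{thm:X}.
\end{problem}

This is the first of six steps from $X$ to the sphere. The others restore $v_1$, $2$, $\tau$, $\nu$, and $\eta$.

\begin{problem}
For $n\geq2$, is the lower bound in part (4) of Theorem~\ref{thm:heights} sharp whenever $Y$ has a vanishing line parallel to $w_n$?
\end{problem}

\begin{problem}
Find analogous calculations for the other periodicities of \cite{Kra}, including those at odd primes.
\end{problem}

\subsection{Outline}

Section~\ref{sctn:background} fixes gradings and recalls the results that we use. Section~\ref{sctn:formulas} establishes exact formulas for the coproduct and right unit modulo $q$th powers. Section~\ref{sctn:algebra} proves the change-of-rings theorem and computes the localized cohomology of $\Gamma$. Section~\ref{sctn:homotopy} descends from $\Gamma$ to finite spectra. Section~\ref{sctn:size} proves the results about growth. Section~\ref{sctn:examples} illustrates the method for $n=0$ and $n=1$.

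\section{Background}
\label{sctn:background}

We keep the notation $m=n+1$ and $q=2^m$, and we write $\omega=2q-2$ for the degree of $t_m$. Our conventions for degrees and sizes are as follows.
\begin{itemize}
\item $\Ext$ groups are graded in the form $(f,t)$, where $f$ is the filtration and $t$ is the internal degree.
\item The motivic group $\pi_{s,w}$ is assigned filtration $f=2w-s$ and internal degree $t=2w$.
\item The \emph{intercept} of an element is $d=t-\omega f$. Multiplication by $w_n$ preserves it. For $n=1$, it equals $s-5f$.
\item The \emph{rank} of a finitely generated $\Z_2$-module is its minimal number of generators. Rank is subadditive in extensions and does not increase on subquotients.
\end{itemize}

The category of $S/\tau$-modules is equivalent to Hovey's stable category of evenly graded $BP_*BP$-comodules \cite{GWX,Hov04}, compatibly with tensor products \cite{Pst}. If $Y$ corresponds to a comodule $M$, then
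\[
\pi_{s,w}Y=\Ext^{2w-s,2w}_{BP_*BP}(BP_*,M).
\]
Finite $S/\tau$-modules are represented by bounded complexes of comodules that are finitely generated and free over $BP_*$. Also, $\pi_{s,w}S=0$ for $s<w$ \cite{Morel}. Descending induction on the weight then shows that the homotopy groups of finite spectra are finitely generated over $\Z_2$.

Let $\Sigma=BP_*BP/(2,v_1,\ldots,v_m)$, so that $\Gamma=\Sigma/(t_1,\ldots,t_n)$. For a Hopf algebroid $(A,\Phi)$, we abbreviate $\Ext_\Phi(A,M)$ to $\Ext_\Phi(M)$. The cobar complexes of a $\Sigma$-comodule over $\Sigma$ and over $BP_*BP$ coincide.

Let $F$ be the universal $2$-typical formal group law, reduced to $A$. With $t_0=1$, the structure maps of $\Sigma$ are determined by
\begin{align}
{\sum_{l}}^F\Delta(t_l)\,x^{2^l}&={\sum_{i,j}}^F(t_i\otimes t_j^{2^i})\,x^{2^{i+j}},\label{eq:coproduct}\\
{\sum_{i,j}}^Ft_i\,\eta_R(v_j)^{2^i}x^{2^{i+j}}&={\sum_{i,j}}^Fv_i\,t_j^{2^i}x^{2^{i+j}}\label{eq:unit}
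\end{align}
\cite[A2.1.27 and A2.2.5]{Rav86}. The Hazewinkel and Araki generators agree modulo $2$, so we may use either.

We need one form of Shapiro's lemma. All unadorned tensor products of modules are over $\F_2$.

\begin{lem}
\label{lem:Shapiro}
Let $(A,\Phi)$ be a flat Hopf algebroid, and let $D\subset\Phi$ be a sub-Hopf algebra over $\F_2$ such that $\Phi$ is free over $A\otimes D$. Let $\Phi'$ be the quotient of $\Phi$ by the augmentation ideal of $D$. The counit of $D$ induces an isomorphism
\[
\Ext_\Phi(D\otimes M)\cong\Ext_{\Phi'}(M)
\]
that is compatible with products.
\end{lem}

\begin{proof}
Suppose that $(B,\Psi)$ is a flat Hopf algebroid and that $B\to B'$ is a ring map for which $B'\otimes_B\Psi$ is faithfully flat over $B$ via the right unit. Then base change to $(B',B'\otimes_B\Psi\otimes_BB')$ is an equivalence on comodules \cite{Hov02}. The left side of the lemma is the cohomology of $D\otimes M$ over the Hopf algebroid $(A\otimes D,\Phi\otimes D)$. Apply the quoted result to the counit $A\otimes D\to A$. The resulting Hopf algebroid is $(A,\Phi')$.
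\end{proof}

\begin{rem}
\label{rem:complexes}
In Sections~\ref{sctn:algebra} and \ref{sctn:homotopy}, a comodule $M$ may be replaced by a bounded complex of comodules, with $\Ext$ read as hypercohomology. Objects in non-negative degrees may be replaced by objects that are bounded below. The proofs are the same, except that numerical bounds shift by constants.
\end{rem}

\section{Structure formulas modulo Frobenius powers}
\label{sctn:formulas}

\begin{lem}
\label{lem:additive}
In $A[[x,y]]$, we have $F(x,y)\equiv x+y$ modulo $x^qy^q$.
\end{lem}

\begin{proof}
By symmetry, it suffices to work modulo $x^q$. Lift $F$ to $\tilde A=\Z_{(2)}[v_{m+1},v_{m+2},\ldots]$ by setting the first $m$ Hazewinkel generators to zero. The logarithm $\sum\ell_kx^{2^k}$ satisfies $2\ell_k=\sum_{i<k}\ell_iv_{k-i}^{2^i}$. By induction, $\ell_k=0$ for $0<k\leq m$, and $2^{k-m}\ell_k\in\tilde A$ for $k>m$.

If $k>m$ and $0<a<q$, then $\binom{2^k}{a}$ is divisible by $2^{k-m+1}$. Hence
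\[
\log(x+y)\equiv\log x+\log y+2z\pmod{x^q}
\]
for some $z\in\tilde A[[x,y]]$ without constant term. The series $\frac12\log(2u)$ has coefficients in $\tilde A$ and leading term $u$, so the same is true of its inverse $\frac12\exp(2u)$. Therefore
\[
x+y\equiv F\bigl(F(x,y),\exp(2z)\bigr)\equiv F(x,y)\pmod{2,x^q}.\qedhere
\]
\end{proof}

For $k\geq m$, define
\[
\Gamma_k=\Gamma/(t_m^q,\ldots,t_{k-1}^q),\qquad\Gamma_\infty=\Gamma/(t_m^q,t_{m+1}^q,\ldots).
\]
In particular, $\Gamma_m=\Gamma$. These are Hopf algebroids because we are dividing by Frobenius powers of Hopf ideals. They are free over $A$.

\begin{lem}
\label{lem:coproduct}
In $\Gamma_k$, the element $t_l$ is primitive for $m\leq l<k+m$, and
\[
\Delta(t_{k+m})=t_{k+m}\otimes1+t_m\otimes t_k^q+1\otimes t_{k+m}.
\]
\end{lem}

\begin{proof}
Consider \eqref{eq:coproduct} modulo $x^{2^{k+m}+1}$. Each summand has the form $\gamma x^{2^l}$. If $0<l<k$, then $\gamma$ belongs to the ideal generated by the $t_i\otimes1$ and $1\otimes t_i$ with $m\leq i<k$, so $\gamma^q=0$. Thus the $q$th power of every summand other than $x$ is divisible by $x^{2^{k+m}}$. On either side, the product of the $q$th powers of two distinct summands is therefore zero.

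By Lemma~\ref{lem:additive}, both formal sums are ordinary sums. This gives $\Delta(t_l)=\sum_{i+j=l}t_i\otimes t_j^{2^i}$ for $l\leq k+m$. A term with $i,j>0$ vanishes unless $i\geq m$ and $j\geq k$.
\end{proof}

\begin{lem}
\label{lem:unit}
In $\Gamma_\infty$, every $t_k$ is primitive, and
\[
\eta_R(v_k)=v_k+\sum_{\substack{i+j=k\\ i\geq m,\ j>m}}t_iv_j^{2^i}.
\]
\end{lem}

\begin{proof}
The first claim follows from Lemma~\ref{lem:coproduct}. The element $\epsilon_j=\eta_R(v_j)-v_j$ lies in the ideal generated by the $t_i$, so $\epsilon_j^q=0$. By Lemma~\ref{lem:additive}, formally adding a series with vanishing $q$th power is the same as adding it. So the left side of \eqref{eq:unit} is
\[
{\sum_j}^Fv_jx^{2^j}+\sum_j\epsilon_jx^{2^j}+\sum_{i\geq m,\ j>m}t_iv_j^{2^i}x^{2^{i+j}}.
\]
On the right side, $v_it_j^{2^i}$ vanishes for all $j>0$. Hence the right side equals the first of these three sums.
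\end{proof}

Let $E=\F_2[t_m,t_{m+1},\ldots]/(t_k^q)$, with primitive generators. Lemma~\ref{lem:unit} shows that $\Gamma_\infty=E\otimes A$ is a split Hopf algebroid, where $E$ coacts on $A$ by
\begin{equation}
\label{eq:coaction}
\psi(v_k)=1\otimes v_k+\sum_{\substack{i+j=k\\ i\geq m,\ j>m}}t_i\otimes v_j^{2^i}.
\end{equation}
Consequently $\Ext_{\Gamma_\infty}(M)=\Ext_E(\F_2,M)$, which we denote by $\Ext_E(M)$.

Let $P_i^j\colon M\to M$ be the coefficient of $t_i^{2^j}$ in the $E$-coaction. The dual of $\F_2[t_i]/t_i^q$ is the exterior algebra on $P_i^0,\ldots,P_i^{m-1}$. Therefore
\[
\Ext_E(\F_2)=\F_2[h_{i,j}\mid i\geq m,\ 0\leq j<m],
\]
and $\Ext_E(M)$ is the homology of the Koszul complex
\begin{equation}
\label{eq:Koszul}
\Bigl(M\otimes\Ext_E(\F_2),\ \sum P_i^j\otimes h_{i,j}\Bigr).
\end{equation}

\section{$w_n$-periodicity in algebra}
\label{sctn:algebra}

Write $R(M)=w_n^{-1}\Ext_\Gamma(M)$ and $R=R(A)$.

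\subsection{The change-of-rings theorem}

\begin{prop}
\label{prop:t}
For every $\Gamma$-comodule $M$, restriction and multiplication give an isomorphism
\[
R(M)\otimes\F_2[h_{k,0}\mid k\geq2m]\cong w_n^{-1}\Ext_E(M).
\]
\end{prop}

\begin{proof}
Cobar complexes commute with filtered colimits. So it suffices to prove that
\begin{equation}
\label{eq:step}
w_n^{-1}\Ext_{\Gamma_k}(M)\otimes\F_2[h_{k+m,0}]\to w_n^{-1}\Ext_{\Gamma_{k+1}}(M)
\end{equation}
is an isomorphism for each $k\geq m$.

The element $t_k^q$ is primitive in $\Gamma_k$. Apply Lemma~\ref{lem:Shapiro} to $\F_2[t_k^q]$. We obtain an isomorphism
\[
\Ext_{\Gamma_k}(\F_2[u]\otimes M)\cong\Ext_{\Gamma_{k+1}}(M)
\]
induced by $u\mapsto0$, where $\psi(u)=1\otimes u+t_k^q\otimes1$. Let $\mathrm{Fil}_e\subset\F_2[u]$ be the subcomodule of polynomials of degree at most $e$. Lemma~\ref{lem:coproduct} says that
\[
y=[t_{k+m}]+[t_m]u
\]
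is a cocycle with coefficients in $\mathrm{Fil}_1\otimes A$. Its image in $\Ext_{\Gamma_{k+1}}(A)$ is $h_{k+m,0}$.

The power $y^e$ has coefficients in $\mathrm{Fil}_e\otimes A$. It projects to $w_n^e$ in the cohomology of $(\mathrm{Fil}_e/\mathrm{Fil}_{e-1})\otimes A\cong A$. So after inverting $w_n$, multiplication by $w_n^{-e}y^e$ splits the map
\[
\Ext_{\Gamma_k}(\mathrm{Fil}_e\otimes M)\to\Ext_{\Gamma_k}\bigl((\mathrm{Fil}_e/\mathrm{Fil}_{e-1})\otimes M\bigr).
\]
By induction on $e$,
\[
w_n^{-1}\Ext_{\Gamma_k}(\mathrm{Fil}_e\otimes M)=\bigoplus_{i\leq e}y^i\cdot w_n^{-1}\Ext_{\Gamma_k}(M).
\]
The colimit over $e$ is \eqref{eq:step}.
\end{proof}

\begin{thm}
\label{thm:change}
For every $\Gamma$-comodule $M$, there is a natural isomorphism
\[
w_n^{-1}\Ext_\Gamma(M)\cong H(M\otimes L_n,\partial),\qquad
\partial=\sum_{m\leq i<2m}P_i^0\otimes h_{i,0}+\sum_{\substack{i\geq m\\0<j<m}}P_i^j\otimes h_{i,j}.
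\]
\end{thm}

\begin{proof}
Invert $w_n$ in the complex \eqref{eq:Koszul}. The sequence $h_{2m,0},h_{2m+1,0},\ldots$ is regular on this complex. By Proposition~\ref{prop:t}, it is also regular on the homology, with quotient $R(M)$. Divide by these elements one at a time and pass to the colimit. The long exact sequences show that each division commutes with homology. The quotient complex is $(M\otimes L_n,\partial)$.
\end{proof}

\subsection{The localized cohomology of $\Gamma$}

Let $\fb\subset A$ be the ideal generated by all $v_k^q$. It is a Frobenius power of an invariant ideal, so it is invariant. By \eqref{eq:coaction}, the $E$-coaction on $A/\fb$ is trivial. Hence
\begin{equation}
\label{eq:fiber}
\Ext_E(A/\fb)=A/\fb\otimes\Ext_E(\F_2).
\end{equation}
Let $W\subset A/\fb$ be the span of the squarefree monomials in the $v_l$ with $l>2m$.

\begin{prop}
\label{prop:v}
If the $\Gamma$-comodule $M$ is free over $A$, then reduction and multiplication give an isomorphism of $\Ext_E(\F_2)$-modules
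\[
w_n^{-1}\Ext_E(M)\otimes W\cong w_n^{-1}\Ext_E(M/\fb).
\]
\end{prop}

\begin{proof}
For $k>m$, let $A_k=A/(v_{m+1}^q,\ldots,v_{k-1}^q)$ and $M_k=A_k\otimes_AM$. By \eqref{eq:coaction}, each $v_k^q$ is $E$-primitive. So there is a short exact sequence of $E$-comodules
\[
0\to M_k\xrightarrow{v_k^q}M_k\to M_{k+1}\to0,
\]
with connecting homomorphism $\delta$. In $A_k$, formula \eqref{eq:coaction} reduces to
\[
\psi(v_{k+m})=1\otimes v_{k+m}+t_m\otimes v_k^q.
\]
Thus $v_{k+m}$ is primitive in $A_{k+1}$, and $\delta(v_{k+m}x)=w_nx$ for all $x$ in $\Ext_E(M_k)$. After inverting $w_n$, the long exact sequence splits, and
\[
w_n^{-1}\Ext_E(M_{k+1})\cong w_n^{-1}\Ext_E(M_k)\otimes\F_2\{1,v_{k+m}\}.
\]
Now pass to the colimit over $k$.
\end{proof}

\begin{thm}
\label{thm:ring}
There is an isomorphism of bigraded rings $w_n^{-1}\Ext_\Gamma(A)\cong V_n\otimes L_n$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:v}, the ring $B=w_n^{-1}\Ext_E(A)$ is a subring of $\bar B=w_n^{-1}\Ext_E(A/\fb)$. Moreover, $\bar B$ is free over $B$ on the monomials that span $W$. We first identify $B$ inside \eqref{eq:fiber}.

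The image of $B$ is annihilated by the connecting homomorphism of
\[
0\to\fb/\fb^2\to A/\fb^2\to A/\fb\to0.
\]
The $E$-comodule $\fb/\fb^2$ is free over $A/\fb$ on the primitives $v_k^q$. Modulo $\fb^2$, only the term with $i=m$ remains in the sum in \eqref{eq:coaction}. So the $v_k^q$-component of the connecting homomorphism is the $\Ext_E(\F_2)$-linear operator $w_n\,\partial/\partial v_{k+m}$. The common kernel of the operators $\partial/\partial v_l$ on $A/\fb$, for $l>2m$, is $V_n$. It follows that
\[
B\subset B'=V_n\otimes w_n^{-1}\Ext_E(\F_2).
\]
But $\bar B$ is also free over $B'$ on the same monomials, one of which is $1$. Expand an element of $B'$ in this basis with coefficients in $B$. Uniqueness of the expansion over $B'$ shows that the element lies in $B$. Hence $B=B'$.

By Proposition~\ref{prop:t}, the ring $B$ is polynomial over $R$ on the classes $h_{k,0}$ with $k\geq2m$. So $R$ is isomorphic to the quotient of $B'$ by these classes, which is $V_n\otimes L_n$.
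\end{proof}

\begin{rem}
\label{rem:connected}
Apart from $w_n^{\pm1}$, the generators of $V_n\otimes L_n$ have positive intercepts that tend to infinity. So $R$ is finite in each bidegree, it vanishes in negative intercepts, and it equals $\F_2[w_n^{\pm1}]$ in intercept zero.
\end{rem}

\section{$w_n$-periodicity in homotopy}
\label{sctn:homotopy}

\subsection{The periodic range}

\begin{lem}
\label{lem:range}
Let $M$ be a $\Gamma$-comodule in non-negative degrees. Then $\Ext_\Gamma(M)$ vanishes in negative intercepts, and $\Ext_\Gamma^{f,t}(M)\to R(M)^{f,t}$ is an isomorphism for $t<2\omega f-\omega$.
\end{lem}

\begin{proof}
The first claim holds in the normalized cobar complex.

Let $T=\F_2\{1,t_m\}$. We claim that $\Ext_\Gamma^{f,t}(T\otimes M)=0$ for $t<2\omega f$. Filter $M$ by powers of the ideal $(v_{m+1},v_{m+2},\ldots)$, and filter the quotients by degree. This reduces the claim to $M=\F_2$, where we are computing $\Ext$ over the Hopf algebra $\F_2[t_m,t_{m+1},\ldots]$. The Cartan--Eilenberg spectral sequence for the sub-Hopf algebra $\F_2[t_m]$ bounds these groups by
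\[
\F_2[h_{m,1},h_{m,2},\ldots]\otimes\Ext_{\F_2[t_{m+1},t_{m+2},\ldots]}(\F_2,\F_2).
\]
This vanishes for $t<2\omega f$, since $t_m^2$ and $t_{m+1}$ have degree at least $2\omega$.

The exact sequence
\[
\Ext_\Gamma^{f,t+\omega}(T\otimes M)\to\Ext_\Gamma^{f,t}(M)\xrightarrow{w_n}\Ext_\Gamma^{f+1,t+\omega}(M)\to\Ext_\Gamma^{f+1,t+\omega}(T\otimes M)
\]
now shows that $w_n$ acts isomorphically when $t<2\omega f-\omega$. Multiplication by $w_n$ preserves this range.
\end{proof}

\subsection{Descent from $\Gamma$ to $BP_*BP$}

Let $G$ be the group scheme over $\F_2$ of series $g(x)=x+\sum t_ix^{2^i}$ under composition. Its coordinate ring is $BP_*BP/(2,v_1,v_2,\ldots)$. Let $G(m)$ be the normal subgroup on which $t_1,\ldots,t_n$ vanish. The quotient $U=G/G(m)$ has coordinate ring
\[
D=\F_2[t_1,\ldots,t_n].
\]
For degree reasons, $D$ is also a sub-Hopf algebra of $\Sigma$. We refer to evenly graded $D$-comodules as $U$-modules, using the antipode to exchange left and right. Let $U_m$ be the $m$th Frobenius kernel of $U$. The coordinate rings of $U_m$ and $U/U_m$ are $D/(t_i^q)$ and $D^q=\F_2[t_1^q,\ldots,t_n^q]$ respectively.

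For a $\Sigma$-comodule $M$, Lemma~\ref{lem:Shapiro} identifies $\Ext_\Gamma(M)$ with $\Ext_\Sigma(D\otimes M)$. The right coaction of $D$ on itself makes this a $U$-module, compatibly with products. The class $w_n$ has the lowest internal degree in filtration one, so it is invariant. Thus $U$ acts on the ring $R$ and on the $R$-module $R(M)$.

\begin{lem}
\label{lem:free-action}
There is a $U$-stable ideal $\fa\subset R$, concentrated in positive intercepts, and a $U$-equivariant ring map $D^q\to R/\fa$ with image in filtration zero.
\end{lem}

\begin{proof}
Let $G(m)_1$ be the first Frobenius kernel of $G(m)$. It consists of the series $x+\epsilon(x)$, where $\epsilon(x)=\sum_{k\geq m}\epsilon_kx^{2^k}$ and $\epsilon_k^2=0$. It is normal in $G$, and its cohomology is $\F_2[h_{k,0}\mid k\geq m]$. Setting every $v_k$ to zero and then restricting gives a ring map
\[
\rho\colon R\to w_n^{-1}H^*(G(m))\to w_n^{-1}H^*(G(m)_1).
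\]
Under Shapiro's isomorphism, translation on $G/G(m)$ corresponds to conjugation on $G(m)$. So $\rho$ is equivariant for the conjugation action of $G$ on its target. Let $\fa$ be the kernel of $\rho$. It lies in positive intercepts by Remark~\ref{rem:connected}.

Since $\epsilon(x)^2=0$, we have $g^{-1}\circ(x+\epsilon(x))\circ g=x+\epsilon(g(x))$. The coaction on the target of $\rho$ is therefore
\[
h_{k,0}\mapsto\sum_{i=m}^kh_{i,0}\otimes t_{k-i}^{2^i}.
\]
For $0\leq l\leq n$, the element $z_l=h_{m+l,0}/w_n$ belongs to the image of $\rho$, because $t_{m+l}$ is primitive in $\Gamma$ by Lemma~\ref{lem:coproduct}. Its coaction is $\sum_iz_i\otimes(t_{l-i}^q)^{2^i}$. This is also the formula for $\Delta(t_l^q)$, with $z_i$ in place of $t_i^q$ in the left factor. The required map takes $t_l^q$ to $z_l$.
\end{proof}

\begin{lem}
\label{lem:acyclic}
Let $N$ be a finite $U$-module that is free over $U_m$, and let $M$ be a bounded below $\Sigma$-comodule. Then $H^a(U;R(M)\otimes N)=0$ for $a>0$, and
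\begin{equation}
\label{eq:cofree}
R(M)\otimes N\cong(R(M)\otimes N)^U\otimes D.
\end{equation}
\end{lem}

\begin{proof}
For every $U$-module $Z$, the module $Z\otimes N$ is injective over $U_m$. Hence
\begin{equation}
\label{eq:LHS}
H^a(U;Z\otimes N)\cong H^a\bigl(U/U_m;(Z\otimes N)^{U_m}\bigr).
\end{equation}
Take $Z=\fa^eR(M)/\fa^{e+1}R(M)$. By Lemma~\ref{lem:free-action}, $(Z\otimes N)^{U_m}$ is a Hopf module over the coordinate ring $D^q$ of $U/U_m$. Hopf modules are cofree, so \eqref{eq:LHS} vanishes for $a>0$.

The intercepts in $R(M)$ are bounded below, so the $\fa$-adic filtration is finite in each degree of the cobar complex. This proves the vanishing. In each filtration, $R(M)\otimes N$ is a bounded below comodule over the connected Hopf algebra $D$. Such a comodule is cofree when its $H^1$ vanishes.
\end{proof}

\begin{prop}
\label{prop:descent}
Let $N$ and $M$ be as in Lemma~\ref{lem:acyclic}, both in non-negative degrees. Then $\Ext_\Sigma(M\otimes N)$ vanishes in negative intercepts, and restriction to $\Gamma$ gives an isomorphism
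\[
\Ext^{f,t}_\Sigma(M\otimes N)\to\bigl((R(M)\otimes N)^U\bigr)^{f,t}
\]
for $t<2q(f-2)$.
\end{prop}

\begin{proof}
Resolve $N$ by its cobar resolution over $D$, and apply Lemma~\ref{lem:Shapiro}. This gives a first quadrant spectral sequence
\[
E_2^{a,c}=H^a\bigl(U;\Ext^c_\Gamma(M)\otimes N\bigr)\Longrightarrow\Ext^{a+c}_\Sigma(M\otimes N),
\]
whose edge homomorphism is restriction.

The augmentation ideal of $D^q$ lies in degrees at least $2q$. So if $Z$ lies in degrees at least $e$, then \eqref{eq:LHS} shows that $H^a(U;Z\otimes N)$ lies in degrees at least $e+2qa$. Since $2q>\omega$, the first claim follows from Lemma~\ref{lem:range}.

By the same lemma, the kernel and cokernel of $\Ext^c_\Gamma(M)\to R(M)^c$ lie in degrees at least $2\omega c-\omega$. Therefore
\[
E_2^{a,c}\to H^a(U;R(M)^c\otimes N)
\]
is an isomorphism for $t<2\omega c-\omega+2q(a-1)$. Because $q\leq\omega<2q$, this includes the range $t<2q(a+c-2)$. Now fix $t<2q(f-2)$. By Lemma~\ref{lem:acyclic}, the $E_2$-page in total degrees $f$ and $f+1$ is concentrated on the line $a=0$. The result follows.
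\end{proof}

\subsection{Finite spectra}

For a finite $U$-module $N$, let $X_N$ be the $S/\tau$-module that corresponds to the comodule $A\otimes N$. This comodule is built from $2^{m+1}\dim N$ shifted copies of $BP_*$. So $X_N$ is a finite motivic spectrum with $2^{m+2}\dim N$ cells.

\begin{lem}
\label{lem:Steinberg}
For every $n$, there is a non-zero finite $U$-module that is free over $U_m$.
\end{lem}

\begin{proof}
The matrix $(t_{j-i}^{2^i})_{0\leq i\leq j<m}$ embeds $U$ as a closed subgroup of the upper unitriangular matrices in $GL_m$. The $(i,j)$ entry has degree $2^{j+1}-2^{i+1}$, so the grading is induced by conjugation with the square of a diagonal cocharacter. The $m$th Steinberg module of $GL_m$ is therefore an evenly graded $U$-module. It is injective over the $m$th Frobenius kernel of $SL_m$ \cite[II.10.2]{Jan}. So it is injective over the unipotent closed subgroup $U_m$, and hence free.
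\end{proof}

\begin{thm}
\label{thm:finite}
Let $N$ be a finite $U$-module in non-negative degrees that is free over $U_m$. Then:
\begin{enumerate}
\item for all large $k$, there is a self-map $\theta$ of $X_N$ whose restriction to $\Gamma$ is multiplication by $w_n^k$.
\item $\pi_{*,*}X_N\to\theta^{-1}\pi_{*,*}X_N$ is an isomorphism for $t<2q(f-2)$.
\item there is an isomorphism of bigraded vector spaces
\[
\theta^{-1}\pi_{*,*}X_N\cong N^{U_m}\otimes V_n\otimes\F_2[w_n^{\pm1}]\otimes\F_2[h_{i,j}\mid i\geq m,\ 0<j<m].
\]
\end{enumerate}
\end{thm}

\begin{proof}
The module $\End(N)$ is free over $U_m$. The invariant element $w_n^k\otimes\mathrm{id}$ of $R\otimes\End(N)$ has degree $(k,k\omega)$. Since $\omega<2q$, this degree lies in the ranges of Lemma~\ref{lem:range} and Proposition~\ref{prop:descent} for large $k$, even after the shift needed to put $\End(N)$ in non-negative degrees. So the element lifts to a class $\theta$ in $\Ext_\Sigma(A\otimes\End(N))$. This class is the self-map in part (1).

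Restriction respects composition, so $\theta$ corresponds to $w_n^k$ under the map of Proposition~\ref{prop:descent}. Every bidegree enters the range of that proposition after enough multiplications by $w_n$. Hence $\theta^{-1}\pi_{*,*}X_N\cong(R\otimes N)^U$, and part (2) follows.

For part (3), write $p(-)$ for the Poincar\'e series with respect to intercept, taken in any one filtration. Freeness gives $p(N)=p(N^{U_m})\,p(D)/p(D^q)$. So \eqref{eq:cofree} gives
\[
p\bigl((R\otimes N)^U\bigr)=p(N^{U_m})\,p(R)/p(D^q).
\]
For $1\leq l\leq n$, the intercept of $h_{m+l,0}$ equals the degree of $t_l^q$. Thus division by $p(D^q)$ removes exactly these $n$ polynomial generators from the ring in Theorem~\ref{thm:ring}.
\end{proof}

\begin{ex}
\label{ex:X}
Let $n=1$ and $N=\F_2\{1,t_1,t_1^2,t_1^3\}$. Then $N$ is free of rank one over $U_2$, and $N^{U_2}=\F_2$. Modulo $(2,v_1)$, the elements $\eta$ and $\nu$ are represented by $t_1$ and $t_1^2$. Since $N\cong\F_2\{1,t_1\}\otimes\F_2\{1,t_1^2\}$, we have $X_N\simeq X$. The inequality $t<8(f-2)$ is the same as $s<7f-16$. This proves Theorem~\ref{thm:X}.
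\end{ex}

\section{The size of periodic homotopy}
\label{sctn:size}

\subsection{Binary partitions}

Set $b(d)=1$ for $d\leq0$. Write $a(d)\approx a'(d)$ if there is a constant $C$ such that $d^{-C}\leq a(d)/a'(d)\leq d^C$ for all large $d$.

The function $b$ is non-decreasing, and $b(2d+1)=b(2d)=\sum_{e=0}^db(e)\leq(d+1)b(d)$ for $d\geq0$. So shifting $d$ by a constant, or multiplying it by a positive constant, does not change $b(d)$ up to $\approx$.

\begin{lem}
\label{lem:count}
Let $x_k$, for $k\geq k_0$, be variables whose degrees lie between two positive constant multiples of $2^k$. The number of monomials of degree at most $d$ is $\approx b(d)$. The number of squarefree monomials of degree at most $d$ is $O(d)$.
\end{lem}

\begin{proof}
For variables of degrees $2,4,8,\ldots$, the first number is exactly $b(d)$, as one sees by padding with parts of size one. The general case lies between two rescalings of this one. For the second claim, only $\log_2d+O(1)$ variables have degree at most $d$.
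\end{proof}

\begin{lem}
\label{lem:dimX}
Let $a(d)$ be the dimension of $\theta^{-1}\pi_{*,*}X$ in intercept $d$ and any one filtration. Then $a(d)\approx b(d)$ for even $d$.
\end{lem}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:X} and Lemma~\ref{lem:count}. The elements $h_{2,1}$ and $h_{3,1}$ have intercepts $6$ and $22$, and every even number at least $40$ is a non-negative integer combination of these. So every monomial in $h_{4,1},h_{5,1},\ldots$ of intercept at most $d-40$ can be completed to a monomial of intercept $d$. Lemma~\ref{lem:count} now gives the lower bound.
\end{proof}

\subsection{The sphere}
\label{subsctn:sphere}

In this subsection $n=1$. Let $\Pi$ be a bigraded $\Z_2$-module that is finitely generated in each degree. Call $\Pi$ \emph{tame} if there is a constant $C$ such that:
\begin{itemize}
\item $\Pi$ vanishes in intercepts less than $-C$.
\item the rank of $\Pi$ in filtration $f$ and intercept $d$ is at most $(|d|+2)^Cb(d)$ whenever $f\geq C(|d|+1)$.
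\end{itemize}
Shifts and subquotients of tame modules are tame.

\begin{lem}
\label{lem:tame}
Let $\phi$ be a homogeneous endomorphism of $\Pi$.
\begin{enumerate}
\item Suppose that $\phi$ raises intercepts, and that in each degree $\phi^i\Pi$ vanishes for large $i$. If $\Pi/\phi\Pi$ is tame, then $\Pi$ is tame.
\item Suppose that $\phi$ lowers intercepts. If $\ker\phi$ is tame, then the $\phi$-power torsion in $\Pi$ is tame.
\item If $\Pi/2$ is tame, then $\Pi$ is tame.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), filter by the images of the powers of $\phi$. For (2), filter by their kernels. In filtration $f$ and intercept $d$, the $i$th quotient is a subquotient of the given tame module in some filtration $f+O(i)$ and some intercept at most $d-i$. So all quotients vanish when $d<-C$, and in general only $O(|d|+1)$ of them are non-zero. Add their ranks and enlarge $C$. Part (3) is Nakayama's lemma.
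\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
We begin with the lower bound. By Theorem~\ref{thm:X}, the homotopy of $X$ has dimension $a(d)$ in intercept $d$ and filtration $f$ whenever $f>d/2+8$. The cell structure of $X$ bounds this dimension by the sum of $64$ ranks $r(f',d')$, where the differences $f'-f$ and $d'-d$ depend only on the cells. One of these ranks is at least $a(d)/64$, and Lemma~\ref{lem:dimX} applies. For the Adams--Novikov $E_2$-page, use instead that $X$ is built from $32$ shifted copies of $S/\tau$.

For the upper bound, $\pi_{*,*}X$ is tame by Proposition~\ref{prop:descent}, Theorem~\ref{thm:X}, and Lemma~\ref{lem:dimX}. The elements $\nu$, $v_2$, $v_1$, $\tau$, and $\eta$ have intercepts $-2$, $6$, $2$, $10$, and $-4$ respectively. Let $Q=BP_*\{1,t_1\}$ be the comodule of $S/\eta$, and write $\Ext$ for cohomology over $BP_*BP$.

The kernel of $[t_1^2]$ on $\Ext(Q/(2,v_1,v_2))$ is a quotient of a shift of $\pi_{*,*}X$. Also, $[t_1^2]^4=0$ in $\Ext_\Sigma(A)$. Indeed, no $v_k$ occurs in the normalized cobar complex in internal degree $16$ and filtration at least $3$, so this is the relation $h_1^4=0$ in the cohomology of the classical Steenrod algebra. By part (2) of Lemma~\ref{lem:tame}, $\Ext(Q/(2,v_1,v_2))$ is tame.

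Next, apply part (1) to $v_2$ and then to $v_1$. Its vanishing hypothesis holds because internal degrees are non-negative. Then apply part (3). This shows that $\Ext(Q)=\pi_{*,*}(S/\eta\wedge S/\tau)$ is tame. Part (1) also applies to $\tau$, because $\pi_{s,w}(S/\eta)$ vanishes when $w$ is large relative to $s$. Hence $\pi_{*,*}(S/\eta)$ is tame.

By part (2), the $\eta$-power torsion in $\pi_{*,*}S$ and the $\alpha_1$-power torsion in $\Ext(BP_*)$ are tame. The quotients by these submodules embed in the localizations
\[
\eta^{-1}\pi_{*,*}S=\frac{\F_2[\eta^{\pm1},\mu_9,\sigma]}{\sigma^2},\qquad
\alpha_1^{-1}\Ext(BP_*)=\frac{\F_2[\alpha_1^{\pm1},\bar\alpha_3,\bar\alpha_4]}{\bar\alpha_4^2}
\]
computed in \cite{AM17}. Both have rank at most one in each degree.
\end{proof}

\subsection{Image of $J$ spectra}
\label{subsctn:wj}

\begin{proof}[Proof of Corollary~\ref{cor:wj}]
The map commutes with $\theta$, which acts invertibly on its source and target. So it suffices to bound the image in filtrations $d/2+8<f\leq d/2+8+k$, where $k$ is the filtration of $\theta$. In these degrees, the source equals the unlocalized homotopy of $X$, and the map factors through $\pi_{*,*}(J\wedge X)$. The stem and weight are $O(d+1)$, and $X$ is finite. So the rank of this last group is bounded by a polynomial in $d$. The source has superpolynomial dimension by Lemma~\ref{lem:dimX}.
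\end{proof}

\begin{rem}
\label{rem:wko}
Corollary~\ref{cor:wj} does not rule out a small spectrum that detects only the particular families in \cite{IKLRZ}. However, such a spectrum cannot lie in the thick subcategory generated by $\wko$. The generators of $\pi_{*,*}\wko$ have degrees $(1,1)$, $(3,2)$, $(11,7)$, and $(20,12)$, so their intercepts are non-positive. Every object in this thick subcategory therefore has homotopy in intercepts that are bounded above. Mahowald's element $\eta_j$ has intercept $2^j-10$. For large $j$ it maps to zero, and so do its $\eta$-multiples, which belong to those families.
\end{rem}

\subsection{Arbitrary finite spectra}

Let $Y$ be a finite spectrum. Represent $Y/\tau$ by a bounded complex of finitely generated free comodules, and let $M$ be its tensor product over $BP_*$ with $A$. In these terms, the homology $K(w_n)_{*,*}Y$ of \cite{Ghe} is the homology of
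\begin{equation}
\label{eq:Kw}
\bigl((M\otimes_A\F_2)[w_n^{\pm1}],\ d_M+w_nP_m^0\bigr).
\end{equation}

\begin{thm}
\label{thm:lower}
Suppose that $K(w_n)_{*,*}Y\neq0$. There is a constant $C$ such that, for all $d\geq C$ and $f\geq Cd$, the groups $\pi_{*,*}Y$ with filtration in $[f-C,f+C]$ and intercept in $[-C,d]$ have total rank at least $d^{-C}b(d)^n$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:change} and Remark~\ref{rem:complexes}, $R(M/\fb)$ is the homology of $M/\fb\otimes L_n$. The $E$-coaction on $A/\fb$ is trivial, so this is a differential graded module over $A/\fb\otimes L_n$. It is free on finitely many generators. The differential lowers intercepts, and the ring lies in non-negative intercepts. So ordering the generators by intercept exhibits the complex as a finite cell module. If it were acyclic, it would be contractible, and so would its base change \eqref{eq:Kw}. Hence $R(M/\fb)\neq0$.

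The operations $P_i^j$ on $M/\fb$ are $A/\fb$-linear. For degree reasons, they kill the generators once $i$ exceeds some $i_0$. So the corresponding variables do not occur in the differential, and $R(M/\fb)$ is a non-zero free module over
\[
\F_2[w_n^{\pm1}]\otimes\F_2[h_{i,j}\mid i>i_0,\ 0<j<m].
\]
There are $n$ values of $j$. By Lemma~\ref{lem:count}, the dimension of $R(M/\fb)$ in one filtration and in intercepts at most $d$ is at least $b(d)^n$, up to a polynomial factor.

Propositions~\ref{prop:t} and \ref{prop:v} give $R(M/\fb)\cong R(M)\otimes W$. Choose $N$ as in Lemma~\ref{lem:Steinberg}. Both $W$ and $D$ have polynomial growth. So the same lower bound holds for $R(M)$, and then for $(R(M)\otimes N)^U$ by \eqref{eq:cofree}. By Proposition~\ref{prop:descent}, it holds for $\pi_{*,*}(Y\wedge X_N)$ when $f\geq Cd$. Finally, $Y\wedge X_N$ is built from finitely many shifted copies of $Y$, and its homotopy lies in intercepts that are bounded below.
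\end{proof}

\section{Two examples}
\label{sctn:examples}

We close by writing out the complex of Theorem~\ref{thm:change} at the first two heights.

\begin{ex}
Let $n=0$. Then $L_0=\F_2[\eta^{\pm1}]$ and $\partial=\eta P_1^0$. So for any comodule that is annihilated by $2$ and $v_1$, the $\eta$-periodic cohomology is its $P_1^0$-Margolis homology with $\eta^{\pm1}$ adjoined. On $A=\F_2[v_2,v_3,\ldots]$, the operation $P_1^0$ is the derivation that kills $v_2$ and takes $v_{k+1}$ to $v_k^2$ for $k\geq2$. Its homology has basis $1$ and $v_2$. This is the pattern of \cite{GI15} and \cite{AM17}.
\end{ex}

\begin{ex}
Let $n=1$. Then
\[
\partial=w_1P_2^0+h_{3,0}P_3^0+\sum_{i\geq2}h_{i,1}P_i^1.
\]
In $A=\F_2[v_3,v_4,\ldots]$, the elements $v_3$ and $v_4$ are cycles. From $\psi(v_5)=1\otimes v_5+t_2\otimes v_3^4$, we obtain
\[
\partial(v_5)=w_1v_3^4,\qquad\partial(v_5^2)=h_{2,1}v_3^8.
\]
The first formula gives the relation $v_3^4=0$. Together, the two formulas show that
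\[
v_5^2+w_1^{-1}h_{2,1}v_3^4v_5
\]
is a cycle. It represents the first exterior generator in Theorem~\ref{thm:X}.
\end{ex}

The comparison explains why $\eta$-periodic homotopy is exceptionally small. When $n=0$, there are no classes $h_{i,j}$ with $0<j<m$, and the squares $v_k^2$ are already $q$th powers. At every larger height, both infinite families of generators survive.

\begin{thebibliography}{IKLRZ}

\bibitem[And]{And}
M. Andrews, \emph{New families in the homotopy of the motivic sphere spectrum}, Proc. Amer. Math. Soc. \textbf{146} (2018).

\bibitem[AM17]{AM17}
M. Andrews and H. Miller, \emph{Inverting the Hopf map}, J. Topol. \textbf{10} (2017).

\bibitem[BH]{BH}
T. Bachmann and M. J. Hopkins, \emph{$\eta$-periodic motivic stable homotopy theory over fields}, arXiv:2005.06778.

\bibitem[DM88]{DM88}
D. M. Davis and M. Mahowald, \emph{$v_1$-periodic Ext over the Steenrod algebra}, Trans. Amer. Math. Soc. \textbf{309} (1988).

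\bibitem[Ghe]{Ghe}
B. Gheorghe, \emph{Exotic motivic periodicities}, arXiv:1709.00915.

\bibitem[GWX]{GWX}
B. Gheorghe, G. Wang, and Z. Xu, \emph{The special fiber of the motivic deformation of the stable homotopy category is algebraic}, Acta Math. \textbf{226} (2021).

\bibitem[GI15]{GI15}
B. J. Guillou and D. C. Isaksen, \emph{The $\eta$-local motivic sphere}, J. Pure Appl. Algebra \textbf{219} (2015).

\bibitem[Hov02]{Hov02}
M. Hovey, \emph{Morita theory for Hopf algebroids and presheaves of groupoids}, Amer. J. Math. \textbf{124} (2002).

\bibitem[Hov04]{Hov04}
M. Hovey, \emph{Homotopy theory of comodules over a Hopf algebroid}, Contemp. Math. \textbf{346} (2004).

\bibitem[IKLRZ]{IKLRZ}
D. Isaksen, H. J. Kong, G. Li, Y. Ruan, and H. Zhu, \emph{Exotic periodic phenomena in the cohomology of the moduli stack of $1$-dimensional formal group laws}, arXiv:2504.14383.

\bibitem[Jan]{Jan}
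J. C. Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem[Kra]{Kra}
A. Krause, \emph{Periodicity in motivic homotopy theory and over $BP_*BP$}, dissertation, Universit\"at Bonn, 2018.

\bibitem[Mah40]{Mah40}
K. Mahler, \emph{On a special functional equation}, J. London Math. Soc. \textbf{15} (1940).

\bibitem[MRS]{MRS}
M. Mahowald, D. Ravenel, and P. Shick, \emph{The triple loop space approach to the telescope conjecture}, Contemp. Math. \textbf{271} (2001).

\bibitem[Mil78]{Mil78}
H. R. Miller, \emph{A localization theorem in homological algebra}, Math. Proc. Cambridge Philos. Soc. \textbf{84} (1978).

\bibitem[Mit85]{Mit85}
S. A. Mitchell, \emph{Finite complexes with $A(n)$-free cohomology}, Topology \textbf{24} (1985).

\bibitem[Mor05]{Morel}
F. Morel, \emph{The stable $\mathbb{A}^1$-connectivity theorems}, K-Theory \textbf{35} (2005).

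\bibitem[Mor26a]{Mor26a}
J. Morris, \emph{Periodic phenomena in stable motivic homotopy theory}, arXiv:2607.18165.

\bibitem[Mor26b]{Mor26b}
J. Morris, \emph{A $\C$-motivic $w_1$-self-map of periodicity $1$}, arXiv:2610.22651.

\bibitem[Pal99]{Pal99}
J. H. Palmieri, \emph{Quillen stratification for the Steenrod algebra}, Ann. of Math. \textbf{149} (1999).

\bibitem[Pst]{Pst}
P. Pstr\c{a}gowski, \emph{Synthetic spectra and the cellular motivic category}, Invent. Math. \textbf{232} (2023).

\bibitem[Rav86]{Rav86}
D. C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.

\end{thebibliography}

\end{document}
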